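\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[matrix,arrow]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\def\co{\colon\thinspace}

\title[A short proof of acyclicity]{A short proof of acyclicity in the group-completion theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gritschacher's theorem that the comparison map $M_\infty\to \Omega BM$ is acyclic when $\pi_0(M)$ is a right denominator set in $H_\ast(M)$. The step from homology equivalence to acyclicity uses only the left action of $M$ on its telescope.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a topological monoid, and let $m_1,m_2,\dots$ be elements of $M$, lying in components $s_1,s_2,\dots\in\pi_0(M)$. The telescope
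\[
M_\infty:=\mathrm{hocolim}(M\xrightarrow{\cdot m_1}M\xrightarrow{\cdot m_2}M\xrightarrow{\cdot m_3}\cdots)
\]
comes with a comparison map $f\co M_\infty\to\Omega BM$. Following \cite{gritschacher}, we say that $(s_n)$ is a \emph{cofinal right stabilisation sequence} if, given $n\geq 0$ and $t\in\pi_0(M)$, one can solve $tu=s_{n+1}\cdots s_N$ with $u\in\pi_0(M)$ and $N\geq n$. If this holds, and if $\pi_0(M)$ is a right denominator set in the Pontryagin ring $H_\ast(M)$ (Definition~\ref{def:denominator}), then $f$ is an integral homology equivalence by the group-completion theorem of McDuff and Segal \cite{mcduffsegal}. This note gives a new proof of the following strengthening.

\begin{proposition}[{\cite[Proposition 1.1]{gritschacher}}]\label{prop:main}
Suppose that
\begin{enumerate}
\item[(1)] $\pi_0(M)$ is a right denominator set in $H_\ast(M)$;
\item[(2)] $(s_n)$ is a cofinal right stabilisation sequence.
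\end{enumerate}
Then $f\co M_\infty\to\Omega BM$ is acyclic, that is, each of its homotopy fibres has the homology of a point.
\end{proposition}

The statement goes back to \cite[Remark 2]{mcduffsegal}. Randal-Williams \cite{oscar} proved it for homotopy commutative $M$, using a group-completion theorem with local coefficients whose details are due to Miller and Palmer \cite{millerpalmer}. Gritschacher \cite{gritschacher} proved the general case. He builds one $E_1$-monoid from the universal abelian coverings of the components of $M$ and a second one from their deck transformations. He then combines an interchange law with a calculation of fractions in $H_1(M)$ to show that deck transformations act stably trivially on homology, and concludes with Zeeman's comparison theorem.

We keep his plan of showing that a fundamental group acts trivially by representing its elements in the right-hand factor of a product. This idea has precedents in Wagoner's work \cite{wagoner}, in Gottlieb's \cite{gottlieb}, and in the classical proof that $H$-spaces are simple. The simplification comes from applying it to the homotopy fibre of $f$, with the left action $M\times M_\infty\to M_\infty$ as the product. Each stage of the telescope is the orbit of a point, and moving this point around a loop in $M_\infty$ carries the whole stage back to itself. Triviality of the action can then be read off from a single square. No coverings, auxiliary monoids or higher coherences are needed, and there is no second appeal to (1) or (2).

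Apart from textbook facts about fibrations, our only input is the one also used in \cite{gritschacher}, namely the McDuff--Segal criterion with constant coefficients (\cite[Proposition 2]{mcduffsegal}; see \cite[Theorem 4.1]{millerpalmer} for a full proof): \emph{If $M$ acts on a space $X$, and every $m\in M$ acts bijectively on $H_\ast(X)$, then the inclusion of $X$ into the homotopy fibre of $EM\times_M X\to BM$ over the basepoint is a homology equivalence.}

Hypotheses (1) and (2) serve only to make this criterion applicable. In Section~\ref{sec:converse} we observe that they cannot be weakened.

\begin{proposition}\label{prop:converse}
For any $M$ and any sequence $(m_n)$, the following are equivalent: conditions \textup{(1)} and \textup{(2)} hold; $f$ is acyclic; $f$ is a homology equivalence.
\end{proposition}

\emph{Notation:} Homology has integer coefficients. Spaces are compactly generated, and bar constructions are fat realisations. Replacing $M$ by the realisation of its singular complex changes none of the weak homotopy types involved, and we assume that this has been done.

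\section{Proof of Proposition \ref{prop:main}}

Write $X=M_\infty$ and $G=\Omega BM$, and let $j\co M\to G$ be the canonical map. The monoid $M$ acts on $X$ by left multiplication. If $e_n\in X$ is the unit in the $n$-th copy of $M$, where $n\geq 0$, then this copy is the orbit $Me_n$. We use two standard properties of $f$, whose proofs are recalled at the end of the section.
\begin{enumerate}
\item[(A)] The maps $M\times X\to G$ sending $(m,x)$ to $f(mx)$ and to $j(m)f(x)$ are homotopic.
\item[(B)] The map $f$ is a homology equivalence.
\end{enumerate}

We begin with a well-known reduction (cf.\ \cite[Theorem 0.1]{berrick}). By (B), $f$ is bijective on $\pi_0$. Let $C\subseteq X$ and $D\subseteq G$ be corresponding components. Since $\pi_1(D)$ is abelian, the homomorphism
\begin{equation}\label{eq:onto}
f_\ast\co\pi_1(C)\twoheadrightarrow H_1(C)\cong H_1(D)\cong\pi_1(D)
\end{equation}
is surjective for every basepoint in $C$. So the homotopy fibre $F$ of $f$ over a point of $D$ is connected. Suppose that there is a least $q\geq 1$ with $H_q(F)\neq 0$. The Serre spectral sequence then vanishes in the rows strictly between $0$ and $q$, and gives an exact sequence
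\[
H_{q+1}(C)\xrightarrow{\cong}H_{q+1}(D)\to H_q(F)_{\pi_1(D)}\to H_q(C)\xrightarrow{\cong}H_q(D)\, .
\]
Hence the group of coinvariants $H_q(F)_{\pi_1(D)}$ is zero. This is a contradiction if $\pi_1(D)$ acts trivially, so the proposition follows from the next lemma.

\begin{lemma}\label{lem:trivial}
For every $g\in G$, the group $\pi_1(G,g)$ acts trivially on the homology of the homotopy fibre $F_g$ of $f$ over $g$.
\end{lemma}

\begin{proof}
Let $F_g^n\subseteq F_g$ be the homotopy fibre of $f|_{Me_n}$, and let $I_g^n$ be the image of $H_\ast(F_g^n)$ in $H_\ast(F_g)$. Any cycle in $F_g$ lies over a finite part of the telescope, which deformation retracts onto some $Me_n$. Lifting this deformation along the fibration $F_g\to X$ shows that $H_\ast(F_g)=\bigcup_n I_g^n$.

It is therefore enough to fix $n$ and show that $\pi_1(G,g)$ acts trivially on $I_g^n$. As $g$ varies, the groups $I_g^n$ form a local system, so we need only check this at one point of each component of $G$. Since $\pi_0(G)$ is a group, we may take $g=hf(e_n)$ with $h\in G$.

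By (A), we can choose a homotopy making the square
\[
\xymatrix@C=6em{
M\times X \ar[r]^-{(m,x)\mapsto mx} \ar[d]_-{j\times\mathrm{id}} & X \ar[d]^-{f} \\
G\times X \ar[r]^-{(k,x)\mapsto kf(x)} & G
}
\]
commute. The homotopy fibre of $j\times\mathrm{id}$ over $(h,e_n)$ is, up to a contractible factor, the homotopy fibre $K$ of $j$ over $h$. Thus the square induces a map $\phi\co K\to F_g$, which is computed by restricting the left column to $x=e_n$. There the horizontal maps become the homeomorphism $M\to Me_n$ and the homotopy equivalence $G\to G$, $k\mapsto kf(e_n)$. So $\phi$ is a weak equivalence $K\to F_g^n$ followed by the inclusion, and the image of $\phi_\ast\co H_\ast(K)\to H_\ast(F_g)$ is $I_g^n$.

By naturality of monodromy, $\phi_\ast$ is equivariant along the homomorphism
\[
\pi_1(G,h)\times\pi_1(X,e_n)\to\pi_1(G,g)
\]
induced by the bottom map. The factor $\pi_1(X,e_n)$ acts trivially on $H_\ast(K)$, because the left vertical map is a product with the identity of $X$. The same factor maps onto $\pi_1(G,g)$, by the surjection (\ref{eq:onto}) followed by left translation by $h$. Hence $\pi_1(G,g)$ acts trivially on $I_g^n$.
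\end{proof}

For completeness, we now recall the definition of $f$ and verify (A) and (B). Nothing in the rest of this section is new.

\begin{proof}[Proof of \textup{(A)}]
Let $E=EM\times_M X$ be the realisation of the bar construction $[r]\mapsto M^r\times X$. The fibre of the projection $p\co E\to BM$ over the basepoint is the space $X$ of vertices. Being a telescope of copies of $EM$, the space $E$ is contractible. Choose paths $c_y$ from $y$ to $e_0$, depending continuously on $y\in E$. They identify the homotopy fibre of $p$ with $G$ up to homotopy equivalence. By definition, $f$ is the inclusion of $X$ into this homotopy fibre; explicitly, $f(x)=p\circ c_x$.

The $1$-simplex $(m,x)$ is a path in $E$ from $mx$ to $x$ lying over the loop $j(m)$. Following it by $c_x$ gives a path with the same endpoints as $c_{mx}$. As $E$ is contractible, these two families of paths, parametrised by $M\times X$, are homotopic relative to their endpoints. Applying $p$ gives (A).
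\end{proof}

\begin{definition}[{\cite[\S 10]{lam}}]\label{def:denominator}
A multiplicative subset $S$ of a ring $R$ is a \emph{right denominator set} if the following hold whenever $a\in R$ and $s\in S$:
\begin{enumerate}
\item[(i)] $at=sb$ for some $t\in S$ and $b\in R$;
\item[(ii)] if $sa=0$, then $at=0$ for some $t\in S$.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of \textup{(B)}]
By the McDuff--Segal criterion, it suffices to show that each $s\in\pi_0(M)$ acts bijectively on
\[
H_\ast(X)=\mathrm{colim}\bigl(H_\ast(M)\xrightarrow{\cdot s_1}H_\ast(M)\xrightarrow{\cdot s_2}\cdots\bigr)\, .
\]
Every class has the form $ae_n$ with $a\in H_\ast(M)$. Write $at=sb$ by (i), and $tu=s_{n+1}\cdots s_N$ by cofinality. Then $ae_n=atue_N=s(bue_N)$, so $s$ acts surjectively. A class killed by $s$ can be written, for large $n$, as $ae_n$ with $sa=0$. Choose $t$ with $at=0$ by (ii), and then $u$ and $N$ as before. Then $ae_n=atue_N=0$, so $s$ acts injectively.
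\end{proof}

\section{Proof of Proposition \ref{prop:converse}}\label{sec:converse}

Conditions (1) and (2) imply that $f$ is acyclic by Proposition~\ref{prop:main}, and an acyclic map is a homology equivalence. Suppose now that $f$ is a homology equivalence. The proof of (A) used neither (1) nor (2), and translations of $G$ are homotopy equivalences, so every $s\in\pi_0(M)$ acts bijectively on $H_\ast(X)$.

Surjectivity says that for all $a\in H_\ast(M)$ and $n\geq 0$ there are $N\geq n$ and $b\in H_\ast(M)$ with
\[
as_{n+1}\cdots s_N=sb\, .
\]
This gives (i). Taking $a=1$ and comparing coefficients in $H_0(M)=\mathbb{Z}[\pi_0(M)]$ gives $s_{n+1}\cdots s_N=su$ for some $u\in\pi_0(M)$, which is (2). Finally, if $sa=0$, then $ae_0=0$ by injectivity, so $as_1\cdots s_N=0$ for some $N$. This is (ii), and so (1) holds as well. \qed

\begin{thebibliography}{Wag72}

\bibitem[Ber92]{berrick}
A.~J. Berrick, \emph{Homologous fibres and total spaces}, Osaka J. Math. \textbf{29} (1992), 339--346.

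\bibitem[Got65]{gottlieb}
D.~H. Gottlieb, \emph{A certain subgroup of the fundamental group}, Amer. J. Math. \textbf{87} (1965), 840--856.

\bibitem[Gri17]{gritschacher}
S.~Gritschacher, \emph{Acyclicity in the group-completion theorem}, arXiv:1709.02036.

\bibitem[Lam99]{lam}
T.~Y. Lam, \emph{Lectures on modules and rings}, Graduate Texts in Mathematics, vol.~189, Springer, New York, 1999.

\bibitem[MS76]{mcduffsegal}
D.~McDuff and G.~Segal, \emph{Homology fibrations and the ``group-completion'' theorem}, Invent. Math. \textbf{31} (1976), 279--284.

\bibitem[MP15]{millerpalmer}
J.~Miller and M.~Palmer, \emph{A twisted homology fibration criterion and the twisted group-completion theorem}, Q. J. Math. \textbf{66} (2015), 265--284.

\bibitem[RW13]{oscar}
O.~Randal-Williams, \emph{``Group-completion'', local coefficient systems and perfection}, Q. J. Math. \textbf{64} (2013), 795--803.

\bibitem[Wag72]{wagoner}
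J.~B. Wagoner, \emph{Delooping classifying spaces in algebraic $K$-theory}, Topology \textbf{11} (1972), 349--370.

\end{thebibliography}

\end{document}
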